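\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kurzweil}{Kurzweil's Theorem}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\bad}{\mathbf{BA}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
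\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title{Kurzweil's Theorem on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We restrict the inhomogeneous parameter in Kurzweil's Theorem to a self-similar set with integer base, such as the middle-third Cantor set or the Sierpi\'nski carpet. For every badly approximable vector we prove the zero-one law, with an asymptotic count of solutions, provided that $n\psi(n)^d\ll(\log\log n)^{-C}$. A proviso is necessary: Kurzweil's Theorem is false on the middle-third Cantor set, and the critical exponent for full measure there is exactly $C=1$. On the line we also treat all algebraic bases, and find that quadratic units are the only obstruction.
\end{abstract}

\maketitle

\section{Informal introduction}

A vector $x\in\RR^d$ is \emph{badly approximable}, written $x\in\bad$, if $n\norm{nx}^d$ is bounded away from zero for $n\in\NN$. Here $\norm{\cdot}$ is the distance to $\ZZ^d$ in the sup norm $\abs{\cdot}$. Kurzweil~\cite{Kurzweil} discovered that these are exactly the vectors whose orbits approximate Lebesgue almost every $y$ at every monotone rate that the Borel--Cantelli lemma allows.

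Velani asked what happens when $y$ is confined to a manifold. Ram\'irez~\cite{Ramirez} posed the question for general subsets, fractals among them, and showed that the theorem fails completely for a single point. Li and Wang~\cite{LW} extended his result to matrices. For nondegenerate analytic manifolds, Beresnevich, Simmons and Velani~\cite{BSV} proved convergence and divergence theorems under regularity assumptions on the rate. For Lebesgue measure there are also counting results~\cite{CC} and criteria that go beyond $\bad$~\cite{FK,KN}.

Our subject is the fractal case. \emph{Does a given badly approximable number approximate almost every point of the Cantor set as well as it approximates almost every point of the line?} This is the twisted counterpart of the problem of rational approximation on self-similar sets, which was solved by B\'enard, He and Zhang~\cite{BHZ}. Since $x$ is fixed, there is no averaging in the space of lattices. Nor can one use Fourier decay as in~\cite{PVZZ}, because the Cantor measure has none. We know of no earlier zero-one law for this measure and a prescribed irrational $x$.

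The answer turns out to be: \emph{Not always, but always up to a factor of $\log\log n$.} We exhibit a badly approximable number for which Kurzweil's Theorem fails on the Cantor set. The cause is that some of its best denominators have very simple ternary expansions. We then show that bad approximability itself makes such coincidences extremely rare, in every dimension and every integer base. This gives the zero-one law for all of $\bad$, under a restriction on the rate which is sharp in the sense explained below.

The link between digits and Fourier coefficients of the Cantor measure goes back to Cassels~\cite{CasselsNormal}. Allen, Chow and Yu~\cite{ACY} combined it with Stewart's application of Baker's method~\cite{Stewart} to study Velani's conjecture on dyadic approximation; see~\cite{CY,DLWW} for recent work on that conjecture. We borrow Stewart's idea to treat quadratic irrationals. The denominators of a general $x\in\bad$ have no multiplicative structure, and for them we use the geometry of numbers.

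\section{Statement of results}

For $x\in\RR^d$ and $\psi:\NN\to\RR_{\geq0}$, put
\[
W_x(\psi)=\set*{y\in\RR^d:\norm{nx+y}<\psi(n)\text{ for infinitely many }n\in\NN}.
\]
As in~\cite{Ramirez}, $\calD$ is the class of non-increasing $\psi$ with $\sum\psi(n)^d=\infty$. For a probability measure $\mu$ on $\RR^d$, put
\[
\Theta(\mu)=\set*{x\in\RR^d:\mu(W_x(\psi))=1\text{ for all }\psi\in\calD}.
\]

\begin{kurzweil}[\cite{Kurzweil}]
If $\mu$ is Lebesgue measure on $[0,1]^d$, then $\Theta(\mu)=\bad$.
\end{kurzweil}

\begin{question*}[Velani, Ram\'irez~\cite{Ramirez}]
Is $\Theta(\mu)=\bad$ for other natural measures $\mu$? If not, what replaces Kurzweil's Theorem?
\end{question*}

Let $b>1$, and let $U\subset\RR^d$ be a finite set of \emph{digits}, not contained in an affine hyperplane. Let $X_1,X_2,\dots$ be independent, identically distributed $U$-valued random variables that take each value with positive probability. We call the law $\mu$ of
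\[
Y=\sum_{i\geq1}X_ib^{-i}
\]
a \emph{self-similar measure in base $b$}. The digits need not be rational, and no separation condition is imposed. The \emph{Cantor measure} has $b=3$ and equally likely digits $0$ and $2$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be a self-similar measure on $\RR^d$ in an integer base. There is $C=C(\mu)>0$ with the following property. Let $x\in\bad$, and let $\psi$ be non-increasing with
\begin{equation}\label{eq:loglog}
n\psi(n)^d\ll(\log\log n)^{-C}\qquad(n\to\infty).
\end{equation}
If $\sum\psi(n)^d<\infty$, then $\mu(W_x(\psi))=0$. If $\sum\psi(n)^d=\infty$, then for $\mu$-almost every $y$,
\[
\#\set*{n\leq N:\norm{nx+y}<\psi(n)}\sim\sum_{n\leq N}(2\psi(n))^d\qquad(N\to\infty).
\]
\end{theorem}

Under the monotonicity hypothesis of Khintchine's original theorem, condition~\eqref{eq:loglog} disappears from the zero-one law.

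\begin{corollary}\label{cor}
Let $\mu$ be as above, let $x\in\bad$, and suppose that $n\psi(n)^d$ is non-increasing. Then
\[
\mu(W_x(\psi))=\begin{cases}0&\text{if }\sum\psi(n)^d<\infty,\\1&\text{if }\sum\psi(n)^d=\infty.\end{cases}
\]
\end{corollary}

Monotonicity of $\psi$ alone is not enough.

\begin{theorem}\label{thm:counter}
Let $\mu$ be the Cantor measure. The number
\[
x=2\sum_{r\geq1}(-1)^{r+1}3^{-2^r}
\]
is badly approximable, and there is $\psi\in\calD$ with $n\psi(n)\ll(\log\log n)^{-1}$ and $\mu(W_x(\psi))=0$. In particular, $\Theta(\mu)\neq\bad$.
\end{theorem}

The exponent in this example is the critical one.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be a self-similar measure on $\RR$ in an integer base, and let $x\in\bad$. If $\psi\in\calD$ and $n\psi(n)\ll(\log\log n)^{-1-\eta}$ for some $\eta>0$, then $\mu(W_x(\psi))=1$.
\end{theorem}

Vectors that need any restriction on $\psi$ are exceptional. Recall that $\bad$ has Hausdorff dimension $d$.

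\begin{theorem}\label{thm:theta}
Let $\mu$ be a self-similar measure on $\RR^d$ in an integer base.
\begin{enumerate}
\item[(a)] $\Theta(\mu)\subseteq\bad$.
\item[(b)] $\bad\setminus\Theta(\mu)$ has Hausdorff dimension at most $d^2/(d+1)$.
\item[(c)] If $d=1$ and the digits are algebraic, then $\Theta(\mu)$ contains every real quadratic irrational.
\end{enumerate}
\end{theorem}

Finally, in~\S\ref{sec:alg} we consider algebraic bases on the line, including Bernoulli convolutions with Pisot or Salem parameter. Theorem~\ref{thm:alg} shows that Corollary~\ref{cor} holds for all self-similar measures in such a base $b$ if and only if $b$ is not a quadratic unit.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Until the end of the proof of Proposition~\ref{prop:count}, the base $b>1$ may be any algebraic number. Implied constants may depend on $\mu$, $x$ and $\psi$. We write $\calF_a$ for the $\sigma$-algebra generated by $X_1,\dots,X_a$, and $e(\xi)=e^{2\pi i\xi}$. We begin with a standard estimate.

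\begin{lemma}\label{lem:decay}
There is $s=s(\mu)\in(0,1]$ such that $\PP(\abs{w\cdot Y-\gamma}\leq\delta)\ll\delta^s$, uniformly in $\abs w=1$, $\gamma\in\RR$ and $\delta>0$.
\end{lemma}

\begin{proof}
Let $Q(\delta)$ be the supremum of these probabilities over $w$ and $\gamma$. For each $w$ there are digits $u,u'$ with $\abs{w\cdot(u-u')}\gg1$. If $L$ is a large constant, the values of $w\cdot Y$ arising from the initial words $uu\cdots u$ and $u'u\cdots u$ of length $L$ are at distance $\gg1$ from each other. A short interval misses one of these two sets. So $Q(\delta)\leq(1-p^L)Q(b^L\delta)$ for small $\delta$, where $p$ is the least probability of a digit. Now iterate.
\end{proof}

Fix $x\in\bad$. There is $c_1\in(0,1)$ such that
\begin{equation}\label{eq:sep}
\norm{(n-n')x}\geq c_1b^{-j}\qquad(1\leq n<n'\leq b^{dj}).
\end{equation}
Given $\calF_j$, the point $Y$ is a translate of $b^{-j}$ times a copy of $Y$. Hence~\eqref{eq:sep} and Lemma~\ref{lem:decay} give
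\begin{equation}\label{eq:crude}
\PP\bigl(\norm{nx+Y}<\delta b^{-j}\text{ for some }n\leq b^{dj}\mid\calF_j\bigr)\ll\delta^s.
\end{equation}

For $v=(k,l)\in\ZZ^d\times\ZZ$ and $j\geq0$, let
\[
g_jv=\bigl(b^{-j}k,\ b^{dj}(l-k\cdot x)\bigr),\qquad B_j(R)=\set*{v\in\ZZ^{d+1}:\abs{g_jv}\leq R}.
\]
By Khintchine's transference principle~\cite[Ch.~V]{Cassels}, $x\in\bad$ is equivalent to
\begin{equation}\label{eq:dual}
\abs k^d\,\abs{l-k\cdot x}\gg1\qquad(k\neq0).
\end{equation}
Thus $\abs{g_jv}\gg1$ for $v\neq0$, and $\#B_j(R)\ll R^{d+1}$ for $R\geq1$.

Choose linearly independent $u_1,\dots,u_d\in U-U$ and put
\[
z(v)=(k\cdot u_1,\dots,k\cdot u_d),
\]
so that $\abs{z(v)}\asymp\abs k$. Expanding $\abs{\EE\, e(\xi\cdot X_1)}^2$ as a sum of cosines, we find $c=c(\mu)>0$ with
\begin{equation}\label{eq:factor}
\abs*{\EE\, e(b^{-i}k\cdot X_i)}\leq\exp\bigl(-c\norm{b^{-i}z(v)}^2\bigr).
\end{equation}
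For a finite set $B\subset\ZZ^{d+1}$, let
\[
Z_a(B)=\sum_{v\in B\setminus\set0}\ \prod_{i>a}\abs*{\EE\, e(b^{-i}k\cdot X_i)}=\sum_{v\in B\setminus\set0}\abs*{\EE\bigl(e(k\cdot Y)\mid\calF_a\bigr)}.
\]

Let $1/c_0$ be the sum of the absolute values of the coefficients of the minimal polynomial of $b$ over $\ZZ$. For integer $b$ this means $c_0=1/(b+1)$. We say that a position $i$ \emph{detects} $v$ if $\norm{b^{-i}z(v)}\geq c_0$. A set of positions detects $v$ if one of its members does.

One detection saves only a constant factor in~\eqref{eq:factor}, while our sums have $R^{O(1)}$ terms. Nevertheless, about $\log\log R$ detecting sets are enough, as long as the same sets serve for all frequencies. The proof uses maximal dissociated sets, a device from additive combinatorics (see~\cite{Chang}).

\begin{lemma}\label{lem:holder}
There is $C_0=C_0(\mu)$ such that the following holds for all large $R$, with $m=\lceil C_0\log\log R\rceil$. Let $0\in B\subseteq B_j(R)+B_{j'}(R)$ for some $j,j'\geq0$. Suppose that $I_1,\dots,I_m$ are disjoint finite sets of positions greater than $a$, each of which detects every nonzero element of $B-B$. Then $Z_a(B)\leq(\log R)^{-2}$.
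\end{lemma}

\begin{proof}
Fix one of the sets $I$, and put
\[
F_I(v)=\sum_{i\in I}\norm{b^{-i}z(v)}^2,\qquad A_S=\set{v\in B:F_I(v)\leq S}.
\]
We claim that there is $C_1=C_1(\mu)$ with
\begin{equation}\label{eq:AS}
\#A_S\leq(\log R)^{C_1S}\qquad(S\geq c_0^2).
\end{equation}
For $S\geq\log R$ this follows from $\#B\ll R^{2d+2}$. Suppose that $S<\log R$ and $A_S\neq\set0$. Take a maximal family $v_1,\dots,v_h\in A_S$ whose subset sums are distinct. These sums lie in $B_j(hR)+B_{j'}(hR)$, so $2^h\ll(hR)^{2d+2}$ and $h\ll\log R$. By maximality, each $v\in A_S$ is a combination of $v_1,\dots,v_h$ with coefficients $0,\pm1$.

Call $i\in I$ \emph{large} for $v$ if $\norm{b^{-i}z(v)}\geq c_0/2$. If $i$ is large for some $v\in A_S$, then $\norm{b^{-i}z(v_r)}\geq c_0/(2h)$ for some $r$. This confines $i$ to a set of at most $4h^3S/c_0^2\leq(\log R)^5$ positions. Each individual $v\in A_S$ has at most $4S/c_0^2$ large positions.

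Partition $\RR^d/\ZZ^d$ into a bounded number of cells of diameter less than $c_0$. For $v\in A_S$, record its large positions $i$, together with the cells containing $b^{-i}z(v)$. If $v$ and $v'$ have the same record, then $I$ does not detect $v-v'$, so $v=v'$. There are at most $(\log R)^{24S/c_0^2}$ records, which proves~\eqref{eq:AS}.

Every nonzero $v\in B$ has $F_I(v)\geq c_0^2$. So, if $C_0$ is large enough,
\[
\sum_{v\in B\setminus\set0}e^{-cmF_I(v)}\leq\sum_{n\geq1}\#A_{2nc_0^2}\,e^{-cmnc_0^2}\leq\sum_{n\geq1}(\log R)^{(2C_1-cC_0)nc_0^2}\leq(\log R)^{-2}.
\]
By~\eqref{eq:factor}, $Z_a(B)\leq\sum_{v\in B\setminus\set0}\prod_{r\leq m}e^{-cF_{I_r}(v)}$. H\"older's inequality completes the proof.
\end{proof}

Call an integer $j\geq2$ \emph{$a$-good} if $j>a$ and $Z_a(B_j(j^3))\leq(\log j)^{-2}$. Let
\[
M_j=\set*{n\in\NN:b^{d(j-1)}<n\leq b^{dj}}.
\]
At a good scale, $\mu$ sees the orbit of $x$ as Lebesgue measure does.

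\begin{lemma}\label{lem:equi}
Let $j$ be large and $a$-good, and let $\rho:M_j\to[0,b^{-j}]$ be non-increasing. Then
\begin{multline*}
\EE\bigl(\#\set{n\in M_j:\norm{nx+Y}<\rho(n)}\mid\calF_a\bigr)\\=\bigl(1+O((\log j)^{-2})\bigr)\sum_{n\in M_j}(2\rho(n))^d+O(j^{-2}).
\end{multline*}
\end{lemma}

\begin{proof}
For a Schwartz function $f$ on $\RR^{d+1}$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{n\in\ZZ,\ p\in\ZZ^d}f\bigl(b^j(nx+y-p),\,b^{-dj}n\bigr)=\sum_{v\in\ZZ^{d+1}}\widehat f(g_jv)\,e(k\cdot y).
\end{equation}
Our count is the left side with $f$ replaced by the indicator function of
\[
\Omega=\bigcup_{n\in M_j}\set*{(w,\tau):\abs w<b^j\rho(n),\ n-1<b^{dj}\tau\leq n}.
\]
This set lies in $[-1,1]^{d+1}$ and has volume $\sum(2\rho(n))^d$. As $\rho$ is monotone, the $j^{-2}$-neighborhood of $\partial\Omega$ has volume $O(j^{-2})$. Mollifying, we obtain smooth functions $0\leq f^-\leq\mathbf1_\Omega\leq f^+$ with
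\[
\int f^\pm=\operatorname{vol}\Omega+O(j^{-2}),\qquad\abs{\widehat{f^\pm}(\xi)}\ll(j^{-2}\abs\xi)^{-3d-5}.
\]
Take conditional expectations in~\eqref{eq:poisson}. The term $v=0$ gives $\int f^\pm$. The other terms in $B_j(j^3)$ contribute at most $(\log j)^{-2}\int f^\pm$. The rest contribute $O(j^{-2})$, because $\#B_j(R)\ll R^{d+1}$.
\end{proof}

Put $\delta_j=b^j\psi(\lceil b^{d(j-1)}\rceil)$. The next proposition reduces the theorem to counting the scales that are not good.

\begin{proposition}\label{prop:count}
Let $\psi$ be non-increasing, and let $G(J)\geq\log J$. Suppose that, uniformly in $a\geq0$, at most $O(G(J))$ integers in $(a,J]$ fail to be $a$-good, and that
\begin{equation}\label{eq:summable}
\sum_{r\geq1}G(2^{r+1})\max_{2^r\leq j<2^{r+1}}\delta_j^s<\infty.
\end{equation}
Then both conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Let $N_j=\#\set{n\in M_j:\norm{nx+Y}<\psi(n)}$ and $\Psi_j=\sum_{n\in M_j}(2\psi(n))^d$. We may ignore finitely many $j$. Since $\delta_j\to0$, we then have $N_j\leq1$ by~\eqref{eq:sep}. Also $\Psi_j\ll\delta_j^d\ll\Psi_{j-1}$.

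By~\eqref{eq:crude} and~\eqref{eq:summable}, the $j$ that are not $0$-good make a finite contribution to $\sum\EE N_j$ and to $\sum\Psi_j$. We discard them. For the others, Lemma~\ref{lem:equi} gives
\[
\abs{\EE N_j-\Psi_j}\leq\Psi_j^*-\Psi_j,\quad\text{where}\quad\Psi_j^*=\Psi_j+K\bigl(\Psi_j(\log j)^{-2}+j^{-2}\bigr)
\]
and $K$ is a large constant. This proves the convergence case.

Now suppose that $\Psi=\Psi(J)=\sum_{j\leq J}\Psi_j$ tends to infinity. Splitting at $j=\sqrt\Psi$, we see that $\sum_{j\leq J}\Psi_j^*=\Psi+O(\Psi/\log^2\Psi)$. Let $N_j^{(a)}$ be the maximum of $N_j$ over all choices of the digits after the $a$th. It is $\calF_a$-measurable, and it is at most the count obtained from $N_j$ by adding $O(b^{-a})$ to all radii.

Let $j<j'$ and $a=j+\lceil3\log_bj\rceil$. If $j'$ is $a$-good, two applications of Lemma~\ref{lem:equi} give
\[
\EE N_jN_{j'}\leq\Psi_{j'}^*\,\EE N_j^{(a)}\leq\Psi_j^*\Psi_{j'}^*.
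\]
Suppose that $j'$ is not $a$-good. By~\eqref{eq:sep}, $N_jN_{j'}$ vanishes unless $b^{-j'}\ll\delta_jb^{-j}$. In that case~\eqref{eq:crude} and Lemma~\ref{lem:equi} give
\[
\EE N_jN_{j'}\ll\delta_{j'}^s\,\EE N_j^{(j')}\ll\delta_{j'}^s(\delta_j^d+j^{-2}).
\]
For fixed $j$, the sum of $\delta_{j'}^s$ over such $j'$ is $O(1)$ by~\eqref{eq:summable}. This includes the $O(\log j)$ values in $(j,a]$, as $G(J)\geq\log J$.

It follows that $\sum_{j\leq J}N_j$ has mean $(1+o(1))\Psi$ and variance $O(\Psi^2/\log^2\Psi)$. Fix $\lambda>1$, and let $J_r$ be least with $\Psi(J_r)\geq\lambda^r$, so that $\Psi(J_r)=\lambda^r+O(1)$. Chebyshev's inequality and the Borel--Cantelli lemma give the asymptotic formula almost surely along $J_r$. Both sides of the formula are monotone in $N$, so letting $\lambda\to1$ finishes the proof.
\end{proof}

\emph{From here until~\S\ref{sec:alg}, $b$ is an integer.} Let $A_i\in\ZZ^d$ be nearest to $b^{-i}z(v)$. If neither $i-1$ nor $i$ detects $v$, then $\abs{A_{i-1}-bA_i}<(b+1)c_0=1$, so $A_{i-1}=bA_i$. Consequently,
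\begin{equation}\label{eq:run}
[i-L,i]\text{ does not detect }v\quad\Longrightarrow\quad\norm{b^{-i}z(v)}<\tfrac12b^{-L}.
\end{equation}

Let $T=3d+11$. For positive integers $t,j$ with $Tt\leq j$, let $i=i(j,t)$ be the multiple of $t$ in $(j-2t,j-t]$, and define
\begin{align*}
I_t(j)&=[i-(T-2)t,\,i]\subseteq(j-Tt,\,j-t],\\
V_t(j)&=\operatorname{span}\set*{v\in B_i(b^{3t}):\norm{b^{-i}z(v)}\leq b^{-(T-2)t}}.
\end{align*}
Both depend on $j$ only through $i$. For fixed $j$, the windows $I_t(j)$ are disjoint as $t$ runs over powers of $T$. Since $B_j(b^t)\subseteq B_i(b^{3t})$, we see from~\eqref{eq:run} that
\begin{equation}\label{eq:detect}
I_t(j)\text{ detects every }v\in B_j(b^t)\setminus V_t(j).
\end{equation}

The next two lemmas show that bad approximability makes undetected frequencies rare.

\begin{lemma}\label{lem:proper}
If $t$ is sufficiently large, then $V_t(j)\neq\RR^{d+1}$ for all $j\geq Tt$.
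\end{lemma}

\begin{proof}
Put $H=b^{3t}$, so that $b^i\geq b^{(T-2)t}=H^{d+3}$. Suppose that $v_0,\dots,v_d$ are independent vectors in the spanning set. The integer vectors nearest to $b^{-i}z(v_r)$ are $d+1$ elements of $\ZZ^d$ of size $O(H)$. They therefore satisfy a nontrivial relation with integer coefficients $n_r\ll H^d$. The vector $v=(k,l)=\sum n_rv_r$ is nonzero, and
\[
b^{-i}\abs k\ll\abs{b^{-i}z(v)}\ll H^{-3},\qquad b^{di}\abs{l-k\cdot x}\ll H^{d+1}.
\]
Hence $\abs k^d\abs{l-k\cdot x}\ll H^{1-2d}$, and~\eqref{eq:dual} forces $k=0$. But then $1\leq\abs l\ll H^{-2}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:visits}
Let $V$ be a proper rational subspace of $\RR^{d+1}$, and let $R,J\geq3$. The number of integers $j\in[0,J]$ with $V\cap B_j(R)\neq\set0$ is $O((\log J)^{d-1}\log R)$, uniformly in $V$.
\end{lemma}

\begin{proof}
We prove the bound $O((\log J)^{r-1}\log R)$ by induction on $r=\dim V$. For $r=0$ there is nothing to count. Let $1\leq r\leq d$, and let $\Delta(j)$ be the covolume of $g_j(V\cap\ZZ^{d+1})$ in its span. In Pl\"ucker coordinates,
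\[
\Delta(j)^2=Ab^{-2rj}+A'b^{2(d+1-r)j}
\]
with constants $A,A'\geq0$. By Minkowski's theorem, $\Delta(j)\gg1$ for all real $j\geq0$, so $A'>0$. Let $j_0$ be the least real $j\geq0$ at which the second term is at least the first. Then $\Delta(j)\gg b^{\abs{j-j_0}}$ for all $j\geq0$.

Put $h=\abs{j-j_0}/(2d^2)$. If the sets $V\cap B_{j'}(R)$ with $\abs{j'-j}\leq h$ together span $V$, then $\Delta(j)\ll(Rb^{dh})^d$, and so $\abs{j-j_0}\ll\log R$. Apart from $O(\log R)$ integers near $j_0$, we can therefore cover $[0,J]$ by $O(\log J)$ intervals, on each of which these sets lie in one proper rational subspace of $V$. Apply the inductive hypothesis to those subspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be large, $R=J^3$, and $m=\lceil C_0\log\log R\rceil$. Given $j\in(a,J]$, define $r$ by $T^r\leq j-a<T^{r+1}$. For all but $O(T^m\log R)$ values of $j$ we have $T^{r-m}\geq\log_b(2R)$. For these, consider the $m$ disjoint windows
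\[
I_t(j)\subset(a,j],\qquad t=T^{r-m},\dots,T^{r-1}.
\]
By~\eqref{eq:detect} and Lemma~\ref{lem:holder}, $j$ is $a$-good unless $V_t(j)\cap B_j(2R)\neq\set0$ for one of these $t$.

For given $r$ and $t$, the subspace $V_t(j)$ takes $O(T^m)$ values. So $O(mT^m\log J)$ subspaces occur in all, and they are proper by Lemma~\ref{lem:proper}. By Lemma~\ref{lem:visits}, the number of $j\in(a,J]$ that are not $a$-good is
\[
\ll mT^m(\log J)^{d+1}\ll(\log J)^{C_2},
\]
where $C_2=C_2(\mu)\geq1$. Take $C=d(C_2+2)/s$. Then~\eqref{eq:loglog} gives $\delta_j^s\ll(\log j)^{-C_2-2}$, and Proposition~\ref{prop:count} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the series converges, then $N\psi(N)^d\log N\leq\sum_{n\leq N}\psi(n)^d\ll1$, and Theorem~\ref{thm:main} applies. If it diverges, define $\psi_1\leq\psi$ by $n\psi_1(n)^d=\min\set{n\psi(n)^d,1/\log2n}$. Either $\psi_1=\psi$ eventually, or $N\psi_1(N)^d=1/\log2N$ for infinitely many $N$. For such $N$ we have $\sum_{\sqrt N<n\leq N}\psi_1(n)^d\gg1$. In both cases $\psi_1\in\calD$, and Theorem~\ref{thm:main} applies to $\psi_1$.
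\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

Series of this kind have been known to have bounded partial quotients since work of Shallit~\cite{Shallit}. We include the short argument.

\begin{lemma}
The number $x$ of Theorem~\ref{thm:counter} is badly approximable.
\end{lemma}

\begin{proof}
By the folding lemma~\cite{PS}, if $p/q=[0;a_1,\dots,a_n]$ is in lowest terms and $a_n\geq2$, then the numbers $p/q\pm1/(3q^2)$ are, in some order,
\[
[0;a_1,\dots,a_n,2,1,a_n-1,a_{n-1},\dots,a_1]
\]
and
\[
[0;a_1,\dots,a_{n-1},a_n-1,1,2,a_n,\dots,a_1].
\]
Each partial sum of $3x/2=\sum(-1)^{r+1}3^{1-2^r}$ arises from the previous one in this way, and the second is $8/27=[0;3,2,1,2]$. So the partial quotients of $3x/2$ are at most $3$. Multiplication by $2/3$ preserves $\bad$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Here $b=3$ and $z(k,l)=2k$. For $r\geq1$, put
\[
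h=2^r,\quad w=3^h,\quad j=3h,\quad\delta=r^{-1/2},\quad n_r=\lfloor\delta3^j\rfloor,
\]
and let $n_0=0$. Define $\psi(n)=\delta3^{-j}$ for $n_{r-1}<n\leq n_r$. This range contributes $(1+o(1))/r$ to $\sum\psi(n)$, and on it $n\psi(n)\leq1/r\ll1/\log\log n$. In particular $\psi\in\calD$. Let $E_r$ be the event that $\norm{nx+Y}<\delta3^{-j}$ for some $n\leq n_r$. We will show that $\sum\PP(E_r)<\infty$.

Let $r$ be large, and let $q=(w^3+w)/2\in\NN$. The first $r$ terms of the series for $x$ contribute an integer to $qx$. The next two contribute
\[
\pm(w^3+w)(w^{-2}-w^{-4})=\pm(w-w^{-3}),
\]
and the rest contribute $O(w^{-5})$. So there is $v=(q,l)\in B_j(2)$. By Minkowski's second theorem there is $v'=(q',l')$, independent of $v$, with $\abs{g_jv'}\ll1$. Since $\norm{kY}\leq\abs k\norm{nx+Y}+n\norm{kx}$ for integers $k$, the event $E_r$ implies
\begin{equation}\label{eq:two}
\norm{qY}\ll\delta\quad\text{and}\quad\norm{q'Y}\ll\delta.
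\end{equation}

The first condition is unusually restrictive. As all digits are even,
\[
qY\equiv\frac12\sum_{i\geq1}X_{h+i}3^{-i}+\frac12\sum_{i\geq1}X_{3h+i}3^{-i}\pmod1.
\]
Both summands lie in $[0,1/2]$. So either both are within $O(\delta)$ of $0$, or both are within $O(\delta)$ of $1/2$. This forces the $2L$ digits $X_{h+i},X_{3h+i}$ with $1\leq i\leq L$ to be equal, where $3^{-L}\asymp\delta$. That event has probability $O(\delta^{\log4/\log3})$, and it does not involve the positions in $(2h,3h]$.

We use those positions for the second condition. Let $t$ be a power of $T$ with $r\leq t\leq h/T$. There are $\gg r$ such $t$, and the windows $I_t(j)$ are disjoint subsets of $(2h,3h]$. For $i=i(j,t)$ we have
\[
\norm{3^{-i}z(v)}=3^{h-i}\leq3^{-(T-2)t},
\]
so $v\in V_t(j)$. By Lemma~\ref{lem:proper}, $V_t(j)=\RR v$. By~\eqref{eq:detect}, each window detects all of $v',2v',\dots,rv'$.

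Condition on all digits outside $(2h,3h]$. By~\eqref{eq:factor}, the first $r$ Fourier coefficients of $q'Y$ modulo $1$ are then exponentially small in $r$. By the Erd\H os--Tur\'an inequality, the second condition in~\eqref{eq:two} has conditional probability $O(\delta+1/r)=O(\delta)$. Therefore
\[
\PP(E_r)\ll r^{-(1+\log4/\log3)/2},
\]
which is summable.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:theta}}

Let $x\in\bad$ and $\psi\in\calD$. Put
\[
\eps_j=\tfrac12\min\set*{b^j\psi(b^{dj}),\,c_1}.
\]
By condensation, $\sum\eps_j^d=\infty$. Suppose that this series still diverges when restricted to those $j$ with $\eps_j<(\log j)^{-C-1}$. Then the function $\min\set{\psi(n),\,n^{-1/d}(\log\log20n)^{-C/d}}$ lies in $\calD$, and Theorem~\ref{thm:main} gives $\mu(W_x(\psi))=1$. So, in proving full measure, we may assume that there is $S\subset\NN$ with
\begin{equation}\label{eq:S}
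\sum_{j\in S}\eps_j^d=\infty,\qquad\eps_j\geq(\log j)^{-C-1}\quad(j\in S).
\end{equation}
Fix $\gamma\in(0,1)$. In this section $J$ runs over the powers of $1+\gamma$, and
\[
S_J=S\cap[J,(1+\gamma)J),\qquad a=\lfloor\gamma J\rfloor,\qquad R=(\log J)^{C+2}.
\]
Both theorems rest on the following criterion.

\begin{lemma}\label{lem:block}
Suppose that~\eqref{eq:S} holds and that, uniformly for $j\in S_J$ as $J\to\infty$,
\begin{enumerate}
\item[(i)] $Z_a(B_j(R))\to0$;
\item[(ii)] $\sum_{j'\in P_j}\eps_{j'}^s\ll1$, where $P_j$ is the set of $j'\in S_J$ with $j'>j$ and $Z_a(B_j(R)+B_{j'}(R))>1$.
\end{enumerate}
Then $\mu(W_x(\psi))=1$.
\end{lemma}

\begin{proof}
Let $E_j$ be the event that $\norm{nx+Y}<\eps_jb^{-j}$ for some $n\in M_j$. By~\eqref{eq:sep}, there is at most one such $n$.

Let $Q=(-1,1)^d\times(b^{-d},1]$. Fix Schwartz functions $f^-\leq\mathbf1_Q\leq f^+$ with compactly supported Fourier transforms and $\int f^->0$. (For $f^-$, take a quadratic polynomial that is positive exactly on a small ball in $Q$. Multiply it by a nonnegative band-limited Schwartz function concentrated near the center of that ball, and then by a small constant.) Put
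\[
F_j^\pm=\sum_{n\in\ZZ,\ p\in\ZZ^d}f^\pm\bigl(\eps_j^{-1}b^j(nx+Y-p),\,b^{-dj}n\bigr),
\]
so that $F_j^-\leq\mathbf1_{E_j}\leq F_j^+$. By~\eqref{eq:poisson}, $F_j^\pm$ is a trigonometric polynomial in $Y$ with constant term $\eps_j^d\int f^\pm$ and coefficients $O(\eps_j^d)$. Its frequencies $v=(k,l)$ satisfy
\begin{equation}\label{eq:spectrum}
\abs k\ll b^j/\eps_j,\qquad\abs{l-k\cdot x}\ll b^{-dj},
\end{equation}
and so lie in $B_j(R)$. By~(i), $\PP(E_j\mid\calF_a)\asymp\eps_j^d$ for $j\in S_J$. The upper bound persists if the radius is multiplied by a constant.

Let $j<j'$ belong to $S_J$. By~\eqref{eq:sep}, $E_j\cap E_{j'}$ is empty unless $b^{j'-j}\eps_j\geq c_1/2$. In that case, changing the digits after position $j'$ moves $Y$ by $O(\eps_jb^{-j})$. Conditioning on $\calF_{j'}$ and using~\eqref{eq:crude}, we get
\[
\PP(E_j\cap E_{j'}\mid\calF_a)\ll\eps_j^d\eps_{j'}^s.
\]
We use this bound for $j'\in P_j$, and for the $O(1)$ values of $j'$ with $c_1/2\leq b^{j'-j}\eps_j\leq K$, where $K$ is a large constant.

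Now suppose that $j'\notin P_j$ and $b^{j'-j}\eps_j>K$. By~\eqref{eq:dual} and~\eqref{eq:spectrum}, distinct frequencies of $F_{j'}^+$ have $k$-components at distance $\gg b^{j'}$, whereas those of $F_j^+$ have size $O(b^{j'}/K)$. So the sums of a frequency of $F_j^+$ and a frequency of $F_{j'}^+$ are all distinct, and
\[
\PP(E_j\cap E_{j'}\mid\calF_a)\leq\EE(F_j^+F_{j'}^+\mid\calF_a)\ll\eps_j^d\eps_{j'}^d.
\]

Write $\sigma_J=\sum_{j\in S_J}\eps_j^d$. Given $\calF_a$, the sum $\sum_{j\in S_J}\mathbf1_{E_j}$ has mean $\gg\sigma_J$ and second moment $\ll\sigma_J+\sigma_J^2$. By Cauchy--Schwarz, it is positive with conditional probability $\gg\min\set{1,\sigma_J}$. Let $G_J$ be the event that it is positive for some choice of the digits beyond position $3J$. Then $G_J\in\calF_{\lfloor3J\rfloor}$. For large $J$, the event $G_J$ implies that $\norm{nx+Y}<2\eps_jb^{-j}\leq\psi(n)$ for some $j\in S_J$ and $n\in M_j$.

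Choose $h$ with $\gamma(1+\gamma)^h>4$. Restrict $J=(1+\gamma)^r$ to a residue class of $r$ modulo $h$ on which $\sum\min\set{1,\sigma_J}$ diverges. Then each $G_J$ is measurable with respect to the next $\calF_a$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $G_J$ occur almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $d=1$ and $\eps_j\ll(\log j)^{-1-\eta}$. Take $\gamma=1/2$ and $m=\lceil C_0\log\log R\rceil$. Let $\mathcal T$ consist of the $m+2$ largest powers of $T$ not exceeding $J/(2T)$. As $T^m=(\log J)^{o(1)}$, every $t\in\mathcal T$ is at least $J/\log J$. For $j\in S_J$ and $t\in\mathcal T$, the windows $I_t(j)$ lie beyond $a$, and only $(\log J)^{o(1)}$ different subspaces $V_t(j)$ occur. By Lemma~\ref{lem:proper}, each is zero or a line. Choose an integer vector $v_0\neq0$ on each of these lines.

The ratio of the absolute values of the two coordinates of $g_jv_0$ is a constant multiple of $b^{-2j}$. Remove from $S_J$ every $j$ for which this ratio lies in $[R^{-3},R^3]$ for some $v_0$. This removes $(\log J)^{o(1)}$ elements, of total weight $\sum\eps_j\leq(\log J)^{-1-\eta+o(1)}$. These weights are summable over $J$, so~\eqref{eq:S} still holds.

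Let $j$ be a remaining element, and let $0\neq v\in B_j(2R)$. By~\eqref{eq:dual}, both coordinates of $g_jv$ are $\gg1/R$ and at most $2R$ in absolute value. So one of the two products in $\det(v_0,v)=\det(g_jv_0,g_jv)$ dominates the other, and
\begin{equation}\label{eq:det}
R^{-2}\abs{g_jv_0}\leq\abs{\det(v_0,v)}\leq R^2\abs{g_jv_0}.
\end{equation}
In particular, $v$ lies on none of the lines. Now~\eqref{eq:detect} and Lemma~\ref{lem:holder} give~(i).

For~(ii), fix $j\in S_J$. For all but $(\log J)^{o(1)}$ values of $j'\in S_J$, we have
\[
\abs{g_{j'}v_0}/\abs{g_jv_0}\notin[R^{-4},R^4]\quad\text{for every }v_0.
\]
Since $\eps_{j'}^s\ll(\log J)^{-s}$, it is enough to show that such $j'>j$ are not in $P_j$. Let $v\in B_j(2R)$ and $v'\in B_{j'}(2R)$, not both zero. By~\eqref{eq:det}, $v+v'$ lies on none of the lines. Suppose that $v+v'\neq0$, and let $t\in\mathcal T$.
\begin{itemize}
\item If $t\geq2(j'-j)$, then $v+v'\in B_j(b^t)$, so $I_t(j)$ detects $v+v'$.
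\item If $2Tt\leq j'-j$, then $I_t(j)\cup I_t(j')$ detects $v+v'$. This is clear if $v'=0$. Otherwise put $i=i(j',t)$, and note that $\abs{b^{-i}z(v)}\leq\frac12b^{-(T-2)t}$. If $I_t(j')$ failed to detect $v+v'$, then~\eqref{eq:run} would give $v'\in V_t(j')$, which is false.
\end{itemize}
At most two $t\in\mathcal T$ fall under neither case. The sets obtained are disjoint, because $I_t(j')\subset(j,j']$ in the second case. Lemma~\ref{lem:holder} shows that $j'\notin P_j$, and Lemma~\ref{lem:block} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
(a) Let $x\notin\bad$. Since~\eqref{eq:dual} fails, there are nonzero $k_r\in\ZZ^d$ with $n_r\norm{k_r\cdot x}\leq2^{-r}$, where $n_r=(2^r\abs{k_r})^d$. Let $\psi(n)=\max\set{n_r^{-1/d}:n_r\geq n}$. This function is non-increasing and $n_r\psi(n_r)^d=1$, so $\psi\in\calD$. If $y\in W_x(\psi)$, then $\norm{k_r\cdot y}\leq(d+1)2^{-r}$ for infinitely many $r$. Conditioning on $\calF_i$ with $b^i\asymp\abs{k_r}$ and using Lemma~\ref{lem:decay}, we see that the $r$th of these events has probability $O(2^{-rs})$. Hence $\mu(W_x(\psi))=0$.

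For (b) and (c), note that $B_j(R)+B_{j'}(R)$ has $(\log J)^{O(1)}$ elements. By~\eqref{eq:factor} and Lemma~\ref{lem:block}, a vector $x\in\bad$ lies in $\Theta(\mu)$ as soon as the following holds for all large $J$:
\begin{itemize}
\item[$(*)$] for all integers $j,j'\in[J,(1+\gamma)J)$, each nonzero element of $B_j(R)+B_{j'}(R)$ is detected by at least $(\log\log J)^2$ positions beyond $a$.
\end{itemize}

(b) Let $\gamma$ be small. Let $\mathcal K_J$ be the set of nonzero $k\in\ZZ^d$ with $\abs k\leq b^{(1+2\gamma)J}$ that are detected by fewer than $(\log\log J)^2$ positions in $(a,J]$. We count these in the manner of Erd\H os and Kahane, using the vectors $A_i$ defined before~\eqref{eq:run}. There are $O(b^{2d\gamma J})$ choices for $A_{\lfloor J\rfloor}$. The differences $A_{i-1}-bA_i$ with $a+1<i\leq J$ are bounded, and at most $2(\log\log J)^2$ of them are nonzero, so they can be chosen in $b^{o(J)}$ ways. Finally, $A_{a+1}$ leaves $O(b^{d\gamma J})$ choices for $k$. Thus $\#\mathcal K_J\leq b^{4d\gamma J}$ for large $J$.

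If $x\in\bad\setminus\Theta(\mu)$, then $(*)$ fails for infinitely many $J$. For these $J$, some $k\in\mathcal K_J$ has $\norm{k\cdot x}\leq b^{-(d-\gamma)J}$. For given $k$, the solutions $x$ in a unit cube are covered by $O(\abs k\rho^{1-d})$ cubes of side $\rho=b^{-(d-\gamma)J}/\abs k$. For $0<\sigma<1$, the sum of the $(d-1+\sigma)$th powers of these sides, over all $k\in\mathcal K_J$, is
\[
\ll b^{(1-(d+1)\sigma+(4d+3)\gamma)J}.
\]
If $\sigma>1/(d+1)$ and $\gamma$ is small enough, this is summable over $J$. The dimension is therefore at most $d-1+1/(d+1)=d^2/(d+1)$.

(c) We follow Stewart~\cite{Stewart} in using Baker's theorem~\cite{BW}. It says that, for nonzero $\alpha_1,\alpha_2,\alpha_3$ in a fixed number field and integers $\abs{n_r}\leq M$ with $M\geq3$, either $\prod\alpha_r^{n_r}=1$ or
\[
-\log\Bigl|\prod\alpha_r^{n_r}-1\Bigr|\leq O\Bigl(\log M\prod\max\set{1,h(\alpha_r)}\Bigr),
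\]
where $h$ is the absolute logarithmic height.

Let $x$ be quadratic, with conjugate $\bar x$. We claim that there is a constant $K$ such that, for large $t\leq\sqrt j$ and $0\neq v=(k,l)\in B_j(b^t)$,
\begin{equation}\label{eq:baker}
\norm{b^{-i}z(v)}>b^{-L},\qquad\text{where }i=j-2t,\quad L=\lceil Kt\log j\rceil.
\end{equation}
By~\eqref{eq:dual}, $b^{j-t}\ll\abs k\leq b^{j+t}$. So the integer $A$ nearest to $b^{-i}z(v)=b^{-i}u_1k$ satisfies $1\leq\abs A\ll b^{3t}$. The number
\[
l-k\bar x=k(x-\bar x)\bigl(1+O(b^{2t-2j})\bigr)
\]
has bounded denominator and norm $O(b^{2t})$. It therefore equals $\beta\omega^n$, where $\omega$ is a fundamental unit of $\QQ(x)$, $h(\beta)\ll t$, and $\abs n\ll j$. If~\eqref{eq:baker} fails, then
\[
\lambda\omega^nb^{-i}=1+O(b^{-L}),\qquad\lambda=\frac{u_1\beta}{A(x-\bar x)},\qquad h(\lambda)\ll t.
\]
The product is not $1$, since $h(\omega^nb^{-i})\geq i\log b$. This contradicts Baker's theorem when $K$ is large, and proves the claim.

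We verify $(*)$ with $\gamma=1/2$. Let $j\leq j'$, $v\in B_j(R)$ and $v'\in B_{j'}(R)$, with $v+v'\neq0$. Suppose first that $v'=0$ or $j'-j\leq J^{1/4}$. For $J^{1/3}\leq t\leq J^{1/2}$, we can apply~\eqref{eq:baker} to $v+v'$, and~\eqref{eq:run} shows that $[i-L,i]$ detects $v+v'$. In the remaining case, apply~\eqref{eq:baker} to $v'$ and $j'$, with $J^{1/6}\leq t\leq J^{1/5}$. Then $\abs{b^{-i}z(v)}\leq\frac12b^{-L}$, so again $[i-L,i]$ detects $v+v'$. In either case, letting $t$ run over powers of $\lceil\log^2J\rceil$ gives $\gg\log J/\log\log J$ disjoint detecting windows beyond $a$.
\end{proof}

\begin{remark*}
We do not know whether the bound in (b) is attained for the Cantor measure, nor whether the exponent $1$ of Theorem~\ref{thm:sharp} is admissible when $d\geq2$.
\end{remark*}

\section{Algebraic bases}\label{sec:alg}

When the base is a quadratic unit, its powers can keep in step with the convergents of $x$ at every scale. This is the only way for an algebraic base to spoil the zero-one law of Corollary~\ref{cor}.

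\begin{theorem}\label{thm:alg}
Let $d=1$, and let $b>1$ be algebraic.
\begin{enumerate}
\item[(a)] Suppose that $b$ is not a quadratic unit. Let $\mu$ be a self-similar measure in base $b$, and let $x\in\bad$. Then the conclusions of Theorem~\ref{thm:main} hold for every non-increasing $\psi$ with $n\psi(n)\ll(\log n)^{-\eta}$ for some $\eta>0$. The conclusion of Corollary~\ref{cor} holds as well.
\item[(b)] If $b$ is a quadratic unit, then the conclusion of Corollary~\ref{cor} fails for $x=b$ and some self-similar measure in base $b$.
\end{enumerate}
\end{theorem}

For (a), we may assume that $b\notin\ZZ$. Let $J$ be large and $R=J^3$. For integers $\log R\leq t\leq t'\leq j\leq J$, call $j$ \emph{$(t,t')$-quiet} if some nonzero $v\in B_j(2R)$ is not detected by $[j-t',j-t]$. The next lemma takes the place of Lemmas~\ref{lem:proper} and~\ref{lem:visits}. Its first step is a classical argument of Pisot~\cite{Pisot}.

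\begin{lemma}\label{lem:three}
Suppose that $b$ is neither an integer nor a quadratic unit. There is a constant $K$ such that no three $(t,t')$-quiet integers satisfy
\[
Kt\leq j_2-j_1\leq j_3-j_2\leq t'/K.
\]
\end{lemma}

\begin{proof}
Suppose that there are three such integers, with $K$ large. Note that $t'\geq K^2t$. Implied constants in this proof do not depend on $K$. Let $\nu$ be the degree of $b$, and let $\sigma$ denote any embedding $\QQ(b)\to\mathbb C$ other than the inclusion.

Consider one quiet $j$ with its vector $v$, and put $\xi=b^{-j}z(v)$. Then $R^{-1}\ll\abs\xi\ll R$. For $t\leq n\leq t'$, the integer nearest to $\xi b^n$ is at distance less than $c_0$. By the choice of $c_0$, these integers obey the linear recurrence given by the minimal polynomial of $b$. So they equal $\Tr(\zeta b^n)$ for some $\zeta\in\QQ(b)$. Inverting a fixed linear system on $\nu$ consecutive values of $n$, we find that
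\begin{equation}\label{eq:pisot}
\zeta b^n\text{ has bounded denominator},\quad\abs{\sigma(\zeta b^n)}\ll1,\quad\abs{\zeta-\xi}\ll b^{-t'}
\end{equation}
for $t\leq n\leq t'$. In particular $\zeta\neq0$, and its norm satisfies $1\ll\abs{\Nm(\zeta b^t)}\leq e^{O(t)}$.

If $b$ has negative valuation at some prime, then $\zeta b^t$ has valuation at least $t'-t-O(1)$ there. This contradicts the bound on its norm. So $b$ is an algebraic integer, and $\nu\geq2$.

Let $v_r,\zeta_r$ belong to $j_r$, and put $\alpha_r=\zeta_rb^{t+j_r-j_1}$. By~\eqref{eq:pisot}, the $\alpha_r$ have bounded denominators, and
\[
\abs{\sigma\alpha_r}\ll1,\qquad\abs{\alpha_r-b^{t-j_1}z(v_r)}\ll b^{-t'/2}.
\]
We have $n_1v_1+n_2v_2+n_3v_3=0$ with
\[
n_1=\det(v_2,v_3),\quad n_2=\det(v_3,v_1),\quad n_3=\det(v_1,v_2).
\]
By~\eqref{eq:dual}, both coordinates of $g_{j_r}v_r$ have absolute value between $R^{-2}$ and $R^2$. As the $j_r$ are $K\log R$ apart, this gives
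\[
\abs{\det(v_r,v_{r'})}=b^{\abs{j_r-j_{r'}}}R^{O(1)}\qquad(r\neq r').
\]
So $\sum n_r\alpha_r$ has bounded denominator and norm at most $b^{-t'/2+O(t'/K)}$ in absolute value. It must be zero.

Apply $\sigma$ to this relation. With $D=j_2-j_1$, we get
\[
\abs{\sigma\alpha_2}\ll(\abs{n_1}+\abs{n_3})/\abs{n_2}\leq b^{-D}R^{O(1)}.
\]
Also $\abs{\alpha_2}\leq b^De^{O(t)}$ and $\alpha_2=b^D\cdot\zeta_2b^t$. Therefore
\[
\abs{\Nm b}^D\ll\abs{\Nm\alpha_2}\leq b^{(2-\nu)D}e^{O(t)}.
\]
Since $b$ is not a quadratic unit, $\abs{\Nm b}\,b^{\nu-2}>1$. Hence $D\ll t$, which contradicts $D\geq Kt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(a) In an interval of length $t'/K$, take a maximal $Kt$-separated sequence $j_1<\dots<j_h$ of $(t,t')$-quiet integers. Lemma~\ref{lem:three}, applied to $j_r,j_{r+1},j_h$, shows that $j_h-j_{r+1}<\frac12(j_h-j_r)$. So $h\ll\log J$. It follows that the $(t,t')$-quiet integers in any interval of length $4t'$ can be covered by $O(\log J)$ intervals of length $t$.

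Let $m=\lceil C_0\log\log R\rceil$, and let $t_0$ be the least power of $2$ exceeding $\log R$. Suppose that $a+t_0\leq j\leq J$ and that $j$ is not $a$-good. Define $t_{r+1}$ to be the least power of $2$ above $t_r$ such that either $t_{r+1}>j-a$, or $(j-t_{r+1},j-t_r]$ detects all nonzero elements of $B_j(2R)$. Stop when the first alternative occurs. By Lemma~\ref{lem:holder}, the last term $t_h$ has $h\leq m$. By minimality, $j$ is $(t_r,t_{r+1}/4)$-quiet whenever $t_{r+1}\geq4t_r$.

There are $(\log J)^{O(m)}$ possible sequences $t_0<\dots<t_h$. For each of them, $j$ lies in $(a,a+t_h)$. Applying the covering statement for $r=h-1,\dots,0$ (it is trivial when $t_{r+1}=2t_r$) confines $j$ to $(\log J)^{O(m)}$ intervals of length $t_0$. So we may take $G(J)=\exp(O((\log\log J)^2))$ in Proposition~\ref{prop:count}. Since $\delta_j\ll j^{-\eta}$, condition~\eqref{eq:summable} holds, and the first assertion follows. The proof of Corollary~\ref{cor} used only functions with $n\psi(n)\ll1/\log n$, so it carries over.

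(b) Take the digits $0$ and $1$, with $\PP(X_1=0)=b^{-1/8}$. Let $j=2\lfloor r^{3/2}\rfloor$ and $L=\lceil2\log_bj\rceil$. Consider the event that $X_j=1$ and that $X_i=0$ for $0<\abs{i-j}\leq L$. For large $r$ these events are independent, and their probabilities are $\gg j^{-1/2}\gg r^{-3/4}$. So infinitely many of them occur almost surely.

Suppose that one occurs. As $b$ is a unit, $\sum_{i\leq j}X_ib^{-i}=p-nb$ with $p,n\in\ZZ$. The conjugate of $b$ is $\bar b=\pm1/b$ and $j$ is even, so $p-n\bar b\sim b^j$. Hence $n\sim b^j/(b-\bar b)$ is positive, and
\[
n\norm{nb+Y}\ll b^{-L}\ll(\log n)^{-2}.
\]
Thus $\mu(W_b(\psi))=1$ for $\psi(n)=n^{-1}(\log2n)^{-3/2}$, although $b\in\bad$ and $\sum\psi(n)$ converges.
\end{proof}

Our arguments do not cover transcendental bases or unequal contraction ratios. Are quadratic units the only obstruction among all self-similar measures on the line?

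\end{document}
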